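# Testing the Gaussian nullity of a fermionic state: a three-copy approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many fermionic states of interest are non-Gaussian on only a few unknown modes. We study how many copies are needed to decide whether an $n$-mode state, pure or mixed, has at most $t$ such modes or is $\varepsilon$-far from every state that does. A bound independent of $n$ was known only for $t=0$. We give a test with one-sided error that uses $O((t+1)^2/\varepsilon^2)$ copies for all $t$ and $n$, and never holds more than three copies at once. This order is optimal for one-sided tests, and optimal up to logarithms of $t$ for all tests.

## 1 Introduction

Large fermionic systems are often tractable because their correlations are confined to a few modes. We have two examples in mind. The first is a matchgate circuit doped with a few non-Gaussian gates. Mele & Herasymenko (2025) showed that a Gaussian unitary maps its output to an arbitrary state on $t$ modes tensored with the vacuum, where $t$ is proportional to the number of these gates. Such a state is called *$t$-compressible*, and the least possible $t$ is its *Gaussian nullity*.

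The second is the active space model of quantum chemistry (Roos et al., 1980), in which all but $t$ orbitals are either filled or empty. In both examples the relevant modes are unknown, and one would like to check the model without paying the price of finding them.

Mele & Herasymenko (2025) posed this testing problem and solved it with a number of copies polynomial in $n$. Following Bittel et al. (2025), they estimate the covariance matrix.

Later progress has concerned $t=0$, that is, pure Gaussian states. The two-copy test based on the identity of Bravyi (2005) was analysed by Haug et al. (2026) and Tarabunga (2026), with general bounds that still grow with $n$. Four independent works then showed that $O(1/\varepsilon^2)$ copies of a pure state suffice: Briët et al. (2026), Iyer et al. (2026), West & Larocca (2026) and Yaghubi Rad et al. (2026). As far as we know, no bound independent of $n$ was available for any $t\ge1$.

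We obtain such a bound for every $t$, with the optimal dependence on $t$ and $\varepsilon$. Our test keeps two registers in memory and repeatedly combines them with a fresh copy, so that evidence of non-Gaussian modes accumulates in a spin quantum number. Section 2 recalls the model. Section 3 describes the test and its guarantee, and Section 4 gives the lower bounds. Section 5 returns to the two examples. Complete proofs are in the Appendix.

## 2 Compressible states

An *$n$-mode system* is a Hilbert space $\mathcal H$ of dimension $2^n$ with self-adjoint operators $\gamma_1,\dots,\gamma_{2n}$ satisfying $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2\delta_{\mu\nu}I$, and a self-adjoint unitary $P$ (the parity) that anticommutes with each $\gamma_\mu$. A *frame* is a family of annihilation operators
$$a_j=\tfrac12(\gamma'_{2j-1}+i\gamma'_{2j}),\qquad j=1,\dots,n,\qquad \gamma'=O\gamma,\quad O\in\mathrm O(2n).$$
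Permuting the $a_j$, or replacing some $a_j$ by $a_j^*$, gives another frame.

For a density matrix $\rho$, on which no parity condition is imposed, put
$$\Pi_t(a)=\prod_{j>t}(I-a_j^*a_j),\qquad \Delta_t(\rho)=1-\max_{a}\operatorname{tr}\big(\rho\,\Pi_t(a)\big),$$
the maximum being over frames. The quantity $\Delta_t$ is nonincreasing in $t$ and vanishes for $t\ge n$. The state $\rho$ is $t$-compressible when $\Delta_t(\rho)=0$.

Projecting $\rho$ by an optimal $\Pi_t(a)$ and normalizing gives a $t$-compressible state whose squared fidelity with $\rho$ is $1-\Delta_t(\rho)$. Hence a state at trace distance at least $\varepsilon$ from all $t$-compressible states has $\Delta_t(\rho)\ge\varepsilon^2$. For a pure state, $\Delta_t^{1/2}$ is exactly the trace distance to the pure $t$-compressible states.

The normal form of the covariance matrix identifies the non-Gaussian modes.

**Theorem 1** (see Mele & Herasymenko, 2025). *Every state $\rho$ has a frame, called normal, such that*
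$$\operatorname{tr}(\rho\,a_i^*a_j)=p_j\delta_{ij},\qquad \operatorname{tr}(\rho\,a_ia_j)=0,\qquad \tfrac12\ge p_1\ge\dots\ge p_n\ge0 .$$
*Moreover, $\Delta_t(\rho)\le\sum_{j>t}p_j$.*

The first assertion is the block diagonalization of a real antisymmetric matrix. The second follows from $I-\Pi_t(a)\le\sum_{j>t}a_j^*a_j$.

*Remark 1.* The inequality cannot be reversed uniformly in $n$. For $n\ge3$ and $\eta\le1/2$, the state $\sqrt{1-\eta}\,|0\cdots0\rangle+\sqrt\eta\,|1\cdots1\rangle$ has $\Delta_t\le\eta$, while $\sum_{j>t}p_j=(n-t)\eta$. Thus the covariance may be dominated by events too rare for a test to see. This is the main difficulty in removing $n$.

## 3 A sequential test

### 3.1 The spin of three registers

On $\mathcal H^{\otimes3}$, the operators
$$\gamma_{\mu,1}=\gamma_\mu\otimes I\otimes I,\qquad \gamma_{\mu,2}=P\otimes\gamma_\mu\otimes I,\qquad \gamma_{\mu,3}=P\otimes P\otimes\gamma_\mu$$
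pairwise anticommute. Given a frame, define $a_{j,1},a_{j,2},a_{j,3}$ in the same way. Let
$$S_3=-\frac i2\sum_{\mu=1}^{2n}\gamma_{\mu,1}\gamma_{\mu,2}=-i\sum_{j=1}^n\big(a_{j,1}^*a_{j,2}-a_{j,2}^*a_{j,1}\big),\tag{1}$$
and define $S_1,S_2$ by permuting the labels $1,2,3$ cyclically. The first sum is invariant under $\mathrm O(2n)$, so (1) holds in every frame.

These operators satisfy $[S_1,S_2]=iS_3$ and its cyclic versions, and their eigenvalues are integers. The *spin* is the observable $\ell\ge0$ defined by
$$S_1^2+S_2^2+S_3^2=\ell(\ell+1),$$
and $S_+=S_1+iS_2$ is the raising operator. Note that $S_3$ acts on the first two registers only. We call these registers the *memory*, and say that a memory state has *weight* $r$ if it is supported on the eigenspace $\{S_3=r\}$. In that case $\ell\ge r$, whatever the third register contains.

This rotation symmetry between copies is an instance of Howe duality (Howe, 1989; Sierant et al., 2026). It also appears in the analyses of the case $t=0$, where the third copy serves to prove a spectral gap. Here the spin is actually measured.

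Let $C=40500$. For integers $\ell\ge r\ge0$, define the truncated increment
$$\varphi_r(\ell)=\begin{cases}\ell(\ell+1)-r(r+1)&\text{if }\ell\le4r,\\ C(r+1)&\text{if }\ell>4r.\end{cases}$$

**Theorem 2.** *Let $r\ge0$ be an integer, $\omega$ any memory state of weight $r$, and $\rho$ any state on $\mathcal H$. Then*
$$\operatorname{tr}\big((\omega\otimes\rho)\,\varphi_r(\ell)\big)\ \ge\ \Delta_r(\rho).$$

*Remark 2.* No relation between $\omega$ and $\rho$ is assumed, so we never need to describe how the memory evolves. Since $\varphi_r$ is bounded independently of $n$, the left side cannot be inflated by the rare events of Remark 1.

*Remark 3.* The proof is an induction that conditions on one mode at a time, a device used by Soleimanifar & Wright (2022) for the product test. When no mode can be removed in this way, we show that large values of $\ell$ contribute little to the untruncated increment. That step relies on an inequality of Christiansen (2024).

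### 3.2 Main result

Load the memory with two copies of $\rho$. Round $k=1,2,\dots$ consists of the following steps.

1. Place a fresh copy of $\rho$ in the third register.
2. Measure $\ell$ and $S_3$ projectively. Call the outcomes $r_k$ and $m$.
3. Apply $S_+^{\,r_k-m}$, multiplied by the constant that makes it an isometry from $\{\ell=r_k,\ S_3=m\}$ onto $\{\ell=r_k,\ S_3=r_k\}$.
4. Discard the third register.

After round $k$ the memory has weight $r_k$, so $r_1\le r_2\le\cdots$. The procedure does not depend on $t$ or $\varepsilon$. Let $\tau_t=\inf\{k:r_k>t\}$ and $K_t=(4t+1)(4t+2+C)$.

**Theorem 3.** *For all integers $n\ge1$ and $t\ge0$ and every $n$-mode state $\rho$:*

*(i) if $\Delta_t(\rho)=0$, then $r_k\le t$ for all $k$, with probability one;*

*(ii) if $\Delta_t(\rho)>0$, then $E(\tau_t)\le1+K_t/\Delta_t(\rho)$.*

*Consequently, for $0<\varepsilon\le1$ and $0<\delta\le1/2$, there is a test using*
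$$O\Big(\frac{(t+1)^2}{\varepsilon^2}\log\frac1\delta\Big)$$
*copies that always accepts $t$-compressible states, and rejects every state with $\Delta_t(\rho)\ge\varepsilon^2$ with probability at least $1-\delta$.*

*Remark 4.* The test tolerates small errors. If it uses $N$ copies, then $\rho^{\otimes N}$ is within trace distance $(N\Delta_t(\rho))^{1/2}$ of $N$ copies of a $t$-compressible state, and this bounds the rejection probability. With constant confidence, the test therefore separates $\Delta_t^{1/2}\le c\,\varepsilon/(t+1)$ from $\Delta_t^{1/2}\ge\varepsilon$, for an absolute constant $c>0$.

*Remark 5.* We have not optimized $C$. For $t=0$ and pure inputs, the works cited in the Introduction give much better constants.

### 3.3 Practical aspects

Under the Jordan–Wigner encoding, the operators
$$-i\gamma_{\mu,2}\gamma_{\mu,3},\qquad -i\gamma_{\mu,3}\gamma_{\mu,1},\qquad -i\gamma_{\mu,1}\gamma_{\mu,2}\qquad(\mu=1,\dots,2n)$$
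are Pauli strings on $3n$ qubits. They obey the relations of the Pauli matrices of $2n$ separate qubits. A fixed Clifford circuit therefore turns $(S_1,S_2,S_3)$ into the total spin of $2n$ qubits.

The Schur transform of Bacon et al. (2006) writes $\ell$ and $S_3$ into explicit registers. Steps 2 and 3 amount to reading both, overwriting the second with the first, and undoing the two circuits. A round thus costs a number of gates polynomial in $n$ and in the logarithm of the inverse precision. Only $2n$ qubits are kept between rounds.

## 4 Lower bounds

Say that a *rank test with parameters $(r,\eta)$* distinguishes states of rank at most $r$ on $\mathbb C^d$ from states at trace distance at least $\eta$ from all of those, with error at most $1/3$. We use two known bounds, valid for $\eta$ below an absolute constant and $d$ large enough.

- With one-sided error, $\Omega(r^2/\eta)$ copies are necessary (O'Donnell & Wright, 2021, Theorem 1.11).
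- With two-sided error and $r$ large, $\Omega(r^2/(\eta\log^4r))$ copies are necessary (Wang, 2026, Theorem 5.22; see also Fanizza et al., 2026).

**Theorem 4.** *Let $t\ge2$. Suppose that a test using $N$ copies distinguishes pure $t$-compressible states of $2d$ modes from pure states with $\Delta_t\ge\varepsilon^2$. Then there is a rank test on $\mathbb C^d$ with parameters $(\lfloor t/2\rfloor,13\varepsilon^2)$ that uses $N$ copies and has the same bounds on both error probabilities.*

*Hence, for $\varepsilon$ below an absolute constant and $n$ large enough, testing $t$-compressibility requires $\Omega(t^2/\varepsilon^2)$ copies with one-sided error. For large $t$, it requires $\Omega(t^2/(\varepsilon^2\log^4t))$ copies with two-sided error.*

*Remark 6.* These bounds allow arbitrary joint measurements and a promise of purity. The one-sided copy complexity is therefore $\Theta(t^2/\varepsilon^2)$ for $t\ge2$, for pure and mixed inputs alike. Restricting the test to three registers costs only a constant factor.

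## 5 Applications

### 5.1 Doped matchgate circuits

Suppose that a state is prepared from the vacuum by Gaussian gates and $s$ further gates, each involving at most $\kappa$ Majorana operators. Then it is $\kappa s$-compressible (Mele & Herasymenko, 2025). By Theorem 3(i), every outcome $r_k$ certifies that $s\ge r_k/\kappa$, with no probability of error. By Theorem 3(ii), if $\Delta_{\kappa s_0}(\rho)\ge\varepsilon^2$, a certificate that $s>s_0$ appears after $O((\kappa s_0+1)^2/\varepsilon^2)$ rounds on average, whatever the width and depth of the circuit.

### 5.2 Active spaces

Fix a reference frame $c$, and suppose that $\rho$ commutes with the particle number $\sum_jc_j^*c_j$. Call a frame $a$ *orbital* if $a_j\in\{d_j,d_j^*\}$ for each $j$, where $d=Uc$ for some unitary matrix $U$.

Define $\Delta_t^{\rm orb}$ like $\Delta_t$, with the maximum restricted to orbital frames. It is the infidelity of $\rho$ with the best model having $t$ active orbitals, all others being filled or empty. Although $\Delta^{\rm orb}_t\ge\Delta_t$, the same test applies.

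**Theorem 5.** *For states commuting with the particle number, Theorems 2 and 3 hold with $\Delta^{\rm orb}$ in place of $\Delta$.*

The adequacy of an active space of size $t$ can thus be tested with a number of copies that depends neither on the size of the basis nor on the number of electrons. We leave open the logarithmic gap for two-sided tests, and the corresponding problem for bosons.

## A Appendix

### A.1 Theorem 2

Write $E(A)=\operatorname{tr}((\omega\otimes\rho)A)$ and work in a normal frame of $\rho$. Put
$$N_c=\sum_ja_{j,c}^*a_{j,c},\qquad L_j=\sum_{c=1}^3a_{j,c}^*a_{j,c},\qquad L=\sum_jL_j,$$
$$R=S_+^*S_+=S_1^2+S_2^2-S_3=\ell(\ell+1)-S_3(S_3+1).$$
By (1), each $L_j$ commutes with $S_1,S_2,S_3$. So $\ell,S_3,R,L_1,\dots,L_n$ commute, and we treat them as random variables. Almost surely, $S_3=r$ and $R=\ell(\ell+1)-r(r+1)$.

Let $\alpha_j=(a_{j,1}-ia_{j,2})/\sqrt2$ and $\beta_j=(a_{j,1}+ia_{j,2})/\sqrt2$. Together with the $a_{j,3}$, they satisfy the canonical anticommutation relations. With $N_\alpha=\sum_j\alpha_j^*\alpha_j$ and $N_\beta=\sum_j\beta_j^*\beta_j$, formula (1) gives
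$$S_3=N_\alpha-N_\beta,\qquad L=N_\alpha+N_\beta+N_3,\qquad S_+=\sqrt2\sum_j\big(a_{j,3}^*\beta_j-\alpha_j^*a_{j,3}\big).\tag{2}$$
In particular $|S_3|\le L$. Each eigenspace of $L$ is a representation of the spin algebra, and a component of spin $\ell$ contains a vector with $S_3=\ell$. Hence
$$\ell\le L.\tag{3}$$
Finally, set $X=E(R)$ and $D=\sum_{j>r}p_j$.

**Lemma 1.** *We have $X\ge2D$, $\ E(L)\le2r+\frac52X$ and $E(L\,\mathbb I_{\{L>4r\}})\le5X$.*

*Proof.* Let $u_j=E(\alpha_j^*\alpha_j)$ and $v_j=E(\beta_j^*\beta_j)$, so that $\sum_j(u_j-v_j)=r$. Expand $S_+^*S_+$ using (2). Each term is a quadratic operator on the memory times a quadratic operator on the third register, so its expectation factorizes. Since the frame is normal, only the diagonal terms survive:
$$X=2\sum_j\big[(1-u_j)\,p_j+v_j\,(1-p_j)\big].$$

The $2n$ weights $1-u_j$ and $v_j$ lie in $[0,1]$ and sum to $n-r$. The $n-r$ smallest of the $2n$ numbers $p_j,\,1-p_j$ are $p_{r+1},\dots,p_n$. Therefore $X\ge2D$. Since $p_j\le1/2$, we also have $X\ge\sum_jv_j=E(N_\beta)$.

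Let $Z=2N_\beta+\sum_{j>r}a_{j,3}^*a_{j,3}$. It commutes with $L$ and $S_3$, and $E(Z)\le2X+D\le\frac52X$. On $\{S_3=r\}$,
$$L=r+2N_\beta+N_3\le2r+Z.$$
This gives the second claim. If $L>4r$, then $L\le2(L-2r)\le2Z$, which gives the third. ∎

The next lemma uses the following theorem of Christiansen (2024): in a pure state with exactly $k$ fermions,
$$\sum_{i,j,l,m}\big|\langle a_i^*a_j^*a_ma_l\rangle\big|^2\le5k^2.\tag{4}$$
By convexity, (4) also holds for mixed states with exactly $k$ fermions.

**Lemma 2.** *For every $k\ge0$, $\ E(R^2\,\mathbb I_{\{L=k\}})\le225\,k^2\,\mathbb P(L=k)$.*

*Proof.* We prove this for every product state and every frame. By linearity it suffices to treat a product $\xi$ of a memory vector and a vector of the third register.

Fix $c\in\{1,2\}$. Write $f_j=a_{j,c}$, $g_j=a_{j,3}$ and $T=\sum_jf_j^*g_j$, so that $[T,T^*]=N_c-N_3$. First let $\zeta$ be a unit product vector with $N_c\zeta=b\zeta$ and $N_3\zeta=h\zeta$, and let $\langle\cdot\rangle$ denote expectation in $\zeta$. The number
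$$\theta=\sum_{i,j}\langle f_i^*f_j\rangle\langle g_j^*g_i\rangle$$
is the trace of a product of two positive semidefinite matrices, so $\theta\ge0$. We have $\|T\zeta\|^2=h-\theta\le h$. Next,
$$\|T^2\zeta\|^2=\sum_{i,j,l,m}\langle f_mf_lf_i^*f_j^*\rangle\,\langle g_l^*g_m^*g_jg_i\rangle,$$
and normal ordering gives
$$f_mf_lf_i^*f_j^*=\delta_{li}\delta_{mj}-\delta_{lj}\delta_{mi}-\delta_{li}f_j^*f_m+\delta_{lj}f_i^*f_m+\delta_{mi}f_j^*f_l-\delta_{mj}f_i^*f_l+f_i^*f_j^*f_mf_l .$$
The two scalar terms contribute $2h(h-1)$. The four quadratic terms contribute $-4(h-1)\theta$, which is nonpositive because $\theta=0$ when $h=0$. The quartic term contributes at most $5bh$, by the Cauchy–Schwarz inequality and (4). Hence
$$\|T^2\zeta\|^2\le2h(h-1)+5bh.$$
Using the commutator,
$$\|T^*T\zeta\|^2=\|T^2\zeta\|^2+(b-h+2)\|T\zeta\|^2\le2h^2+6bh.$$
Both bounds are at most $3(b+h)^2$. Exchanging the roles of $f$ and $g$ gives the same bound for $\|T^{*2}\zeta\|^2$ and $\|TT^*\zeta\|^2$.

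Now let $\xi_k$ be the projection of $\xi$ onto $\{L=k\}$. Its components in the joint eigenspaces of $(N_1,N_2,N_3)$ are product vectors with $b+h\le k$. Each operator $A\in\{T^2,T^{*2},T^*T,TT^*\}$ shifts $(N_1,N_2,N_3)$ by a fixed vector, so it maps these components to mutually orthogonal vectors. Thus $\|A\xi_k\|\le\sqrt3\,k\|\xi_k\|$.

Each of $S_1,S_2$ equals $\pm i(T-T^*)$ for one value of $c$. Consequently
$$\|R\xi_k\|\le\|S_1^2\xi_k\|+\|S_2^2\xi_k\|+\|S_3\xi_k\|\le(8\sqrt3+1)\,k\|\xi_k\|\le15k\|\xi_k\|.\qquad∎$$

*Removing one mode.* Fix $r$. We prove the theorem by induction on $n$, for all $n$-mode systems and all $\omega$ and $\rho$. If $n\le r$, then $\Delta_r(\rho)=0$ and there is nothing to prove. Let $n>r$, put $\Phi=E(\varphi_r(\ell))$, and suppose for a contradiction that
$$\Phi<\Delta_r(\rho).\tag{5}$$
By Theorem 1 and Lemma 1, this implies
$$\Phi\le1\qquad\text{and}\qquad\Phi\le D\le X/2.\tag{6}$$
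We claim that, for every $j$,
$$E\big(\varphi_r(\ell)\,\mathbb I_{\{L_j\ge1\}}\big)\le\mathbb P(L_j\ge1)\,\Phi+p_j.\tag{7}$$

Let $w=\mathbb P(L_j=0)$. The claim is trivial if $w=0$, so assume $w>0$. The space $\mathcal H'=\ker a_j$, equipped with the restrictions of $P$ and of the other modes, is an $(n-1)$-mode system. We have $\{L_j=0\}=\mathcal H'^{\otimes3}$, and by (1) the operators $S_1,S_2,S_3$ restrict to the spin operators of this smaller system.

The projector onto $\mathcal H'^{\otimes3}$ is a tensor product, and its memory factor commutes with $S_3$. Conditioning on $L_j=0$ therefore produces a product state $\omega'\otimes\rho'$ in which $\omega'$ still has weight $r$.

Any frame of $\mathcal H'$ extends to a frame of $\mathcal H$ with $a_j$ in the last position. Hence
$$1-\Delta_r(\rho)\ge(1-p_j)\big(1-\Delta_r(\rho')\big),$$
and so $\Delta_r(\rho')\ge\Delta_r(\rho)-p_j\ge\Phi-p_j$. The induction hypothesis now yields
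$$E\big(\varphi_r(\ell)\,\mathbb I_{\{L_j=0\}}\big)\ge w\,\Delta_r(\rho')\ge w\Phi-p_j.$$
Subtracting this from $\Phi$ proves (7).

*Large spins.* Let $G=\{\ell>4r\}$. We have
$$C(r+1)\,\mathbb I_G\le\varphi_r(\ell)\qquad\text{and}\qquad L\le3\sum_j\mathbb I_{\{L_j\ge1\}}.$$
For $j\le r$, bound the left side of (7) by $\Phi$. For $j>r$, use (7) itself. With Lemma 1 and (6), this gives
$$\frac{C(r+1)}3\,E(L\,\mathbb I_G)\le\big(r+E(L)\big)\Phi+D\le3r\Phi+\tfrac52X\Phi+D\le\big(\tfrac32r+3\big)X.$$
Thus $E(L\,\mathbb I_G)\le9X/C$.

By (3), $G\subset\{L>4r\}$. Lemmas 2 and 1 then give
$$E\big(R^2L^{-1}\,\mathbb I_G\big)\le225\,E\big(L\,\mathbb I_{\{L>4r\}}\big)\le1125\,X.$$
By the Cauchy–Schwarz inequality and the value $C=40500$,
$$E(R\,\mathbb I_G)\le\Big(\frac{9\cdot1125}{C}\Big)^{1/2}X=\frac X2.$$

*Conclusion.* Outside $G$ we have $R=\varphi_r(\ell)$, so $X\le\Phi+X/2$. Therefore $\Phi\ge X/2\ge D\ge\Delta_r(\rho)$, which contradicts (5). ∎

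### A.2 Theorem 3

*Completeness.* Suppose that $\rho$ is supported on the range $\mathcal F$ of $\Pi_t(a)$. Write (1) in the frame $a$. On $\mathcal F^{\otimes3}$ the terms with $j>t$ vanish, and the other terms preserve this space. So $\mathcal F^{\otimes3}$ is invariant under $S_1,S_2,S_3$.

Formula (2), which holds in any frame, shows that $S_3\le t$ on $\mathcal F^{\otimes3}$. Hence $\ell\le t$ there. Steps 2 and 3 apply polynomials in $S_1,S_2,S_3$, and step 4 leaves the memory supported on $\mathcal F^{\otimes2}$. By induction, every round starts in $\mathcal F^{\otimes3}$, which proves (i).

*Soundness.* Let $V(s)=s(s+1)+Cs$ and $U(s)=V(\min\{s,4t+1\})$. Then $U$ is nondecreasing and $0\le U\le K_t$. For $r\le t$ and $\ell\ge r$,
$$U(\ell)-U(r)\ge\varphi_r(\ell).$$
This is immediate if $\ell\le4r$. If $\ell>4r$, the left side is at least $V(4r+1)-V(r)\ge C(3r+1)$.

Given the outcomes of the first $k\ge1$ rounds, the memory has weight $r_k$ and is in a product state with the next copy. On $\{\tau_t>k\}$ we have $r_k\le t$, so $\Delta_{r_k}(\rho)\ge\Delta_t(\rho)$. Off this event, the increment of $U$ is still nonnegative. Theorem 2 therefore gives
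$$E\big(U(r_{k+1})-U(r_k)\big)\ge\Delta_t(\rho)\,\mathbb P(\tau_t>k).$$
Summing over $k\ge1$ yields $\Delta_t(\rho)\,E(\tau_t-1)\le K_t$, which is (ii).

*The test.* Run $M=\lceil2K_t/\varepsilon^2\rceil$ rounds, using $M+2$ copies, and reject if $r_M>t$. If $\Delta_t(\rho)\ge\varepsilon^2$, Markov's inequality gives $\mathbb P(\tau_t-1\ge M)\le1/2$. Make $\lceil\log_2(1/\delta)\rceil$ independent runs, and reject if any of them rejects. ∎

### A.3 Theorem 4

Let $\sigma$ be a state on $\mathbb C^d$ with eigenvalues $q_1\ge\dots\ge q_d$. Put $r=\lfloor t/2\rfloor\ge1$ and $\eta=\sum_{j>r}q_j$. Truncating the spectrum shows that $\sigma$ is within trace distance $\eta$ of a state of rank at most $r$.

There is a channel, independent of $\sigma$, that maps $\sigma^{\otimes N}$ to $N$ copies of one uniformly random purification of $\sigma$ in $\mathbb C^d\otimes\mathbb C^d$ (Tang et al., 2025, Lemma 2.11). Apply it, and embed each copy in $2d$ modes by $|i\rangle|k\rangle\mapsto c_i^*c_{d+k}^*|0\rangle$. After a unitary change of orbitals, the resulting state is
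$$\psi=\sum_j\sqrt{q_j}\,c_j^*c_{d+j}^*|0\rangle .$$
If $\sigma$ has rank at most $r$, then $\psi$ is $2r$-compressible, hence $t$-compressible. It remains to show that $\Delta_t(\psi)\ge\eta/13$ when $\eta>0$.

*First moment.* Let $b$ be any frame, $W=\sum_{j>t}b_j^*b_j$ and $w=\langle\psi,W\psi\rangle$. Equip the complex span of the $\gamma_\mu$ with the inner product $(x,y)I=x^*y+yx^*$. On this space, the Hermitian form $x\mapsto\|x\psi\|^2$ is diagonalized by a normal frame and its adjoints, with eigenvalues $p_j$ and $1-p_j$. The $b_j$ are orthonormal, so Ky Fan's principle gives $w\ge\sum_{j>t}p_j$.

In decreasing order, the $p_j$ of $\psi$ are $\min(q_1,1-q_1),q_2,\dots,q_d$, each repeated twice. Since $t\le2r+1$, we obtain $w\ge\eta$.

*Second moment.* Write $b_j=A_j+B_j^*$, where $A_j$ and $B_j$ are linear combinations of the $c_k$. Let $\mathcal N=\sum_kc_k^*c_k$. Orthonormality of the $b_j$ implies that both coefficient matrices are contractions. So, with all sums over $j>t$,
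$$\sum A_j^*A_j\le\mathcal N,\qquad\sum B_j^*B_j\le\mathcal N,\qquad\sum B_jB_j^*=\lambda I-\sum B_j^*B_j$$
for some scalar $\lambda\ge0$. It follows that $W\le2(\mathcal N+\lambda I)$.

The vectors $A_j\psi$ and $B_j^*\psi$ have one and three particles respectively. They are thus orthogonal, which gives $w\ge\sum\|B_j^*\psi\|^2\ge\lambda-2$. Since $W^2=W+\sum b_j^*Wb_j$ and each $b_j\psi$ has at most three particles,
$$\langle\psi,W^2\psi\rangle\le w+2(3+\lambda)w\le w(11+2w).$$

The projector $\Pi_t(b)$ has range $\ker W$. By the Cauchy–Schwarz inequality,
$$1-\langle\psi,\Pi_t(b)\psi\rangle\ge\frac{w^2}{\langle\psi,W^2\psi\rangle}\ge\frac{w}{11+2w}\ge\frac{\eta}{11+2\eta}\ge\frac\eta{13}.$$
This holds for every frame $b$ and every purification. Running the given test on the embedded copies therefore yields the required rank test. ∎

### A.4 Theorem 5

The definition of $\Delta_r$ enters Section A.1 in two places only: the bound $\Delta_r(\rho)\le D$, and the extension of a frame from $\mathcal H'$ to $\mathcal H$.

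Suppose that $\rho$ commutes with the particle number. Choose orbitals $d=Uc$ that diagonalize the matrix $\operatorname{tr}(\rho\,d_i^*d_j)$. Number conservation gives $\operatorname{tr}(\rho\,d_id_j)=0$. Replace $d_j$ by $d_j^*$ whenever its occupation exceeds $1/2$, and reorder. The resulting frame is both normal and orbital, so $\Delta_r^{\rm orb}(\rho)\le D$.

In this frame, the conditional state $\rho'$ commutes with $\sum_{i\ne j}d_i^*d_i$. The induction hypothesis thus applies to it, with reference frame $(d_i)_{i\ne j}$. An orbital frame of $\mathcal H'$ followed by $a_j$ is an orbital frame of $\mathcal H$. Hence the proof of Theorem 2 holds for $\Delta^{\rm orb}_r$.

Finally, $\Delta_t^{\rm orb}$ is nonincreasing in $t$, and $\Delta_t^{\rm orb}(\rho)=0$ implies $\Delta_t(\rho)=0$. So Section A.2 applies unchanged. ∎
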